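\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
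\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The equivariant Verlinde formula by adding poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Halpern-Leistner's equivariant Verlinde formula for semistable $L$-valued $G$-Higgs bundles, including the vanishing of higher cohomology, for every reductive $G$ with free fundamental group. An inclusion--exclusion over extra poles reduces the vanishing to line bundles $L$ of large degree, where the Kawamata--Viehweg theorem applies. The proof uses neither loop group cohomology nor derived stratifications.
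\end{abstract}

\maketitle

Let $\Sigma$ be a smooth projective complex curve of genus $g$, let $G$ be a reductive group, and let $\cL$ be a positive line bundle on the stack $\cH^{\sst}$ of semistable $G$-Higgs bundles on $\Sigma$. Sections of $\cL$ are graded by their degree of homogeneity in the Higgs field, which we call the weight. The equivariant Verlinde formula evaluates the series
\[
\dim_{\bC^\ast} H^0(\cH^{\sst},\cL)=\sum_r t^r \dim H^0(\cH^{\sst},\cL)_r .
\]
It was predicted by Gukov and Pei \cite{GP}. Halpern-Leistner \cite{HL} proved it together with the vanishing of $H^{>0}(\cH^{\sst},\cL)$, and Andersen, Gukov and Pei \cite{AGP} independently obtained the dimension formula for simple, simply connected groups. We give a simpler proof of Halpern-Leistner's theorem in its full generality.

Here is the statement for $G=SL_2$, $g>1$, ordinary Higgs fields, and the $k$th power $\cL$ of the determinant bundle, $k>0$. There is no higher cohomology, and
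\[
\dim_{\bC^\ast} H^0(\cH^{\sst},\cL)=\sum_{j=1}^{k+1}\left[\frac{kQ_j+2(1-t^2)}{2(1-t)\,Q_j^2\,\sin^2\phi_j}\right]^{g-1},\qquad Q_j=1-2t\cos 2\phi_j+t^2,
\]
where $\phi_j\in\bC[[t]]$ has constant term $\pi j/(k+2)$ and solves
\[
e^{2i(k+2)\phi}\,(1-te^{-2i\phi})^2=(1-te^{2i\phi})^2 .
\]

Write $\cH_L$ for the stack of all Higgs bundles whose field takes values in a line bundle $L$. The proof has four steps.
\begin{enumerate}
\item The Euler characteristic of $\cL$ on $\cH_L$ in each weight comes from the Teleman--Woodward index theorem (Proposition \ref{prop:index}).
\item Deleting the unstable locus does not change the cohomology. We check this one stratum at a time, allowing the Higgs field so many poles that the stack becomes smooth along that stratum (Proposition \ref{prop:quantization}).
\item If $\deg L$ is large, $\cH_L^{\sst}$ is smooth with trivial canonical bundle, and the higher cohomology vanishes by the Kawamata--Viehweg theorem (Proposition \ref{prop:smooth}).
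\item The sheaf of weight $r$ functions on $\cH_L$ has a finite left resolution by the same sheaves for line bundles of large degree (Proposition \ref{prop:poles}). The reason is that a monomial of degree $r$ cannot involve the polar parts along each of $r+1$ disjoint divisors. So the vanishing for large degree implies the vanishing for $L$.
\end{enumerate}

Step (4) is the main point. In both earlier proofs the hard part is Teleman's vanishing theorem on the stack of all Higgs bundles; see the appendix of \cite{HL} and \cite[\S3]{AGP}. That theorem is deduced from Borel--Weil--Bott theory and factorization for loop groups \cite{T98}, and from the Lie algebra cohomology computation \cite[Theorem E]{FGT}. In \cite{HL} it is then carried to the semistable locus by the structure theory of derived $\Theta$-strata \cite{HL15}. We use none of these results. A Kodaira-type argument does appear in \cite{HL}, but only for $L=K$ on components without strictly semistable points, which excludes the example above. Step (4) lets such an argument cover every case, with no study of the singularities of $\cH_K^{\sst}$.

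\subsection*{What is proved, and what is quoted?}

The result is Theorem \ref{thm:main}, whose hypotheses and conclusions are those of the main theorem of \cite{HL}. Like the earlier proofs, ours starts from the index theorem of \cite{TW} on the stack of $G$-bundles (Fact \ref{fact:TW}). Like \cite{HL}, we take as known the Harder--Narasimhan stratification and the construction of the moduli space (Facts \ref{fact:HN} and \ref{fact:moduli}). The remaining inputs are general theorems of Luna, Boutot and Kawamata--Viehweg (Fact \ref{fact:general}). No statement of \cite{HL} is assumed.

\subsection*{A note on sources}

Step (1) is the computation made in \cite{HL} and \cite{AGP}, both following \cite[\S6]{TW}. Step (2) is Teleman's local cohomology argument for smooth stacks \cite{T00}, applied to the terms of a Koszul complex; it ends with the same weight inequality as \cite{HL}. Step (3) is modelled on the treatment of $G$-bundles in \cite{KN}, and deducing vanishing on a stack from vanishing on its moduli space is an idea of \cite{T00}. Step (4) is a form of the vanishing of high cross effects of a polynomial functor \cite{EM}. It was suggested by the appendix of \cite{HL}, where $L$ enters the weight $r$ cohomology only through a twist on $\Sym^r\Sigma$. We have not seen it used in this way before. Replacing $K$ by a larger line bundle is a familiar device in the topology of the Hitchin fibration, where Maulik and Shen \cite{MS} return to $K$ by vanishing cycles.

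\section{Background}

We mostly keep the notation of \cite{HL}. The curve $\Sigma$ is connected, with canonical bundle $K$ and a base point $x$. The group $G$ is connected and reductive, and $\pi_1(G)$ is free. Fix a maximal torus and a Borel subgroup $T\subset B$, with cocharacter lattice $N$, Weyl group $W$, and half sum of positive roots $\rho$. Write $\fg=\fz\oplus\fg'$ with $\fz$ the center and $\fg'=[\fg,\fg]$. If $E$ is a principal bundle and $V$ is a representation, $E(V)$ is the associated vector bundle.

The \emph{degree} of a bundle $E$ for a standard parabolic subgroup, or for its Levi factor, is the element $\xi\in N_\bQ$, central in the Levi factor, such that $\deg E(\bC_\nu)=\nu(\xi)$ for every character $\nu$. The components of the stack $\cM_G$ of $G$-bundles are labelled by their degrees $\gamma\in\pi_1(G)\subset N_\bQ^W$. We fix $\gamma$ and call its component $\cM$. Let $\pi$ denote projection along $\Sigma$.

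Unless we say otherwise, $L$ is a line bundle on $\Sigma$ such that
\begin{equation}\label{eq:L}
\deg L>\max(0,2g-2),\qquad\text{or}\qquad L=K\text{ and }g>1 .
\end{equation}
Such an $L$ has a nonzero section, and $L(D)$ satisfies \eqref{eq:L} for every effective divisor $D$.

\subsection{The stack of Higgs bundles}

For any line bundle $L$, let $\cH_L$ be the classical stack of pairs $(E,\phi)$ with $E\in\cM$ and $\phi\in H^0(E(\fg')\otimes L)$. It is affine over $\cM$, and is the relative spectrum of a graded algebra $\cA_L=\bigoplus_{r\ge0}\cA_L^r$ in which linear functions of $\phi$ have weight $1$. Put
\[
\cP_L=\big(R\pi_\ast(E(\fg')\otimes L)\big)^\vee .
\]
The stack $\cH_{G,L,\gamma}$ of \cite{HL} is the product of the derived spectrum of $\Sym\cP_L$ over $\cM$ with the vector space $H^0(L)\otimes\fz$ of central Higgs fields. To say that it is \emph{classical} is to say that the natural map $\Sym\cP_L\to\cA_L$ is a quasi-isomorphism. This is known \cite{BD,Ar}, and we include the short proof.

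\begin{lem}\label{lem:classical}
If $L$ satisfies \eqref{eq:L}, then $\cH_L$ is a local complete intersection of pure dimension $e_L=\dim\cM+\chi(L)\dim\fg'$, and $\Sym^r\cP_L\simeq\cA^r_L$ for all $r$.
\end{lem}

\begin{proof}
Locally on $\cM$, represent $\cP_L^\vee$ by a map of vector bundles $V_0\to V_1$. Then $\cH_L$ is the zero locus of a section of $V_1$ on the total space of $V_0$, and $\Sym\cP_L$ is the Koszul complex of this section. So it suffices to show that $\dim\cH_L\le e_L$.

In every genus, the locus $\Nilp\subset\cH_K\subset T^\ast\cM$ of nilpotent fields has dimension at most $\dim\cM$. We recall Ginzburg's argument \cite{Gi}. A nilpotent field lies in the nilradical of some Borel reduction of $E$, so it is killed by the codifferential of $\cM_B\to\cM_G$. Over a smooth chart $U\to\cM$, the nilpotent locus in $T^\ast U$ is therefore covered by the images of countably many varieties on which the Liouville form pulls back to zero. Hence it is isotropic, and has dimension at most $\dim U$.

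If $L=K$ and $g>1$, then $\Nilp$ is the zero fiber of the Hitchin map, whose target has dimension $\chi(K)\dim\fg'$. Every irreducible component of $\cH_K$ is stable under scaling and so meets $\Nilp$. This gives the bound.

In the other case $K\otimes L^{-1}$ has negative degree, so all $K\otimes L^{-1}$-valued fields are nilpotent. Multiplication by a nonzero section of $L$ then injects $\cH_{K\otimes L^{-1}}$ into $\Nilp$. By Serre duality and Riemann--Roch, each fiber of $\cH_L\to\cM$ has dimension $\chi(L)\dim\fg'$ more than the corresponding fiber of $\cH_{K\otimes L^{-1}}\to\cM$. The bound follows again.
\end{proof}

Let $D$ be a reduced effective divisor, and trivialize $L(D)$ at its points. The polar part of $\phi$ is a section of $\cR_D=\bigoplus_{y\in D}E(\fg')_y$ on $\cH_{L(D)}$, with zero locus $\cH_L$. By Lemma \ref{lem:classical} the ambient stack is Cohen--Macaulay and the zero locus has codimension $\rank\cR_D$. We thus have a graded Koszul resolution
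\begin{equation}\label{eq:koszul}
\cA_{L(D)}\otimes{\textstyle\bigwedge^\bullet}\,\cR_D^\vee\ \xrightarrow{\ \sim\ }\ \cA_L ,
\end{equation}
in which $\cR_D^\vee$ has weight $1$.

\subsection{Tautological classes}

For a representation $V$ of $G$, put $E_x^\ast V=E(V)_x$ and $E_\Sigma^\ast V=R\pi_\ast(E(V)\otimes\sqrt K)$, and let $D_\Sigma V=(\det E^\ast_\Sigma V)^{-1}$. Transgression is a linear map $\tau$ from rational invariant quadratic forms on $\fg$ to $H^2(\cM_G;\bQ)$, determined by $\tau(-\Tr_V)=c_1(D_\Sigma V)$. A line bundle $\cL$ on $\cM_G$ has \emph{level} $h$ if $c_1(\cL)=\tau(h)$. The level is \emph{positive} if $h$ is negative definite on $N$.

From now on $\cL$ has positive level $h$, and $\mu=h(\gamma,-)$ is assumed to be integral, so that it is a character of $G$. We write
\[
\cF=\cL(\mu)=\cL\otimes E_x^\ast\bC_{-\mu},
\]
and use the same symbols for pullbacks to stacks of Higgs bundles.\footnote{By the graded Nakayama lemma, every line bundle on $\cH_{G,L,\gamma}$ that is equivariant for scaling is pulled back from $\cM$, up to a shift of weights. A shift would only multiply the formula by a power of $t$.}

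Suppose that $E$ is induced from a bundle of degree $\xi$ for a Levi subgroup, and that $\lambda$ is a central cocharacter of that subgroup. Then $\lambda$ acts on $E$. By Riemann--Roch it acts on the fiber of $D_\Sigma V$ with weight $-\Tr_V(\lambda\xi)$. Such a weight can be read off by pulling $c_1$ back to $B\bG_m$, so by linearity
\begin{equation}\label{eq:weight}
\lambda\text{ acts on the fiber }\cF_E\text{ with weight }h(\lambda,\xi-\gamma).
\end{equation}

\subsection{Deformations}

To an $L$-valued Higgs vector bundle $(\cE,\phi)$ we attach the complex $C(\cE)=[\cE\xrightarrow{\phi}\cE\otimes L]$ in degrees $0$ and $1$. Its Euler characteristic is $-\rank\cE\cdot\deg L$. The group $\bH^0(C(\cE))$ consists of the Higgs morphisms $(\cO,0)\to\cE$, and $\bH^2(C(\cE))$ is dual to the space of Higgs morphisms $\cE\to(K\otimes L^{-1},0)$. So if $\cE$ is a semistable Higgs bundle of slope $a$, then
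\begin{equation}\label{eq:slopes}
\bH^0(C(\cE))=0\ \text{ if }a<0,\qquad \bH^2(C(\cE))=0\ \text{ if }a>2g-2-\deg L .
\end{equation}

Let $P\subseteq G$ be a parabolic subgroup with Lie algebra $\fp=\fz\oplus\fp'$, where $\fp'=\fp\cap\fg'$. By a $P$-Higgs bundle we mean a $P$-bundle $E$ with a section $\phi$ of $E(\fp')\otimes L$. Its deformation complex is the direct sum of $C(E(\fp'))$, formed with $\ad\phi$, and $\fz\otimes\cO_\Sigma$. Wherever $\bH^2(C(E(\fp')))=0$, the stack of $P$-Higgs bundles is therefore smooth of dimension
\begin{equation}\label{eq:dim}
(g-1)\dim\fz+\deg L\cdot\dim\fp' .
\end{equation}

\subsection{The Harder--Narasimhan stratification}

A point $(E,\phi)$ of $\cH_L$ is \emph{semistable} if the Higgs vector bundle $(E(\fg),\ad\phi)$ is semistable. In characteristic zero this agrees with the definition by parabolic reductions \cite{DP,FZ}.

For a dominant $\xi\in N_\bQ$, let $\fg=\bigoplus_a\fg_a$ be the decomposition into eigenspaces of $\ad\xi$. Let $P_\xi\supset G_\xi$ be the parabolic and Levi subgroups with Lie algebras $\fg_{\ge0}$ and $\fg_0$. Let $\cS_{L,\xi}$ be the stack of $P_\xi$-Higgs bundles of degree $\xi$ such that every $E(\fg_{\ge a}/\fg_{>a})$ is a semistable Higgs bundle. The slope of this bundle is $a$.

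\begin{fact}[{\cite{DP}, \cite[Theorem 1]{FZ}}]\label{fact:HN}
As $\xi$ runs over the dominant elements with projection $\gamma$ to $N_\bQ^W$, the stacks $\cS_{L,\xi}$ have finite type, and induction to $G$ identifies them with locally closed substacks which partition $\cH_L$. These strata can be indexed by a sequence $\xi_0=\gamma,\xi_1,\xi_2,\dots$ so that each union $\cU_n=\bigcup_{i\le n}\cS_{L,\xi_i}$ is open. Here $\cU_0=\cH^{\sst}_L$.
\end{fact}

The reference \cite{FZ} treats $L=K(D')$ with $D'$ effective. That case is enough, because $L(D)$ has this form when $\deg D$ is large, and $\cS_{L,\xi}=\cH_L\cap\cS_{L(D),\xi}$ by definition.

\subsection{The good moduli space}

A semistable point is \emph{strictly semistable} if it is induced from a $P$-Higgs bundle with $P\neq G$ and $\deg E(\fp)=0$. Otherwise it is \emph{stable}. We need the moduli space only when $\deg L\ge 3g+2$, in which case we call $L$ \emph{large}. A large $L$ has the form $K(D')$ with $D'$ effective.

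\begin{fact}\label{fact:moduli}
Let $L$ be large.
\begin{enumerate}
\item[(a)] The stack $\cH_L^{\sst}$ has a quasi-projective good moduli space, which is proper over the affine Hitchin base. The stable locus is open. Its points are closed in $\cH^{\sst}_L$, and their automorphism groups are finite modulo the center of $G$. See \cite{Ni,Fa,Si}, and \cite[Theorem C]{dC} for the moduli space in this generality.
\item[(b)] For $G=SL_n$, a positive power of $D_\Sigma\bC^n$ is the pullback of an ample bundle on the moduli space. This is the polarization of the GIT construction in \cite[\S4]{Si}.
\item[(c)] A homomorphism of reductive groups with finite kernel induces a map of stacks of Higgs bundles which is a proper quasi-finite map followed by an affine map \cite[\S2.3]{FZ}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:general}
Let $q:\cY\to Y$ be a good moduli space of a smooth finite type stack with affine diagonal, with $Y$ quasi-projective.
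\begin{enumerate}
\item[(a)] Let $y\in\cY$ be a closed point, with reductive stabilizer $\Gamma$ and tangent space $V$. \'Etale locally on $Y$ near $q(y)$, the map $q$ is isomorphic to $[V/\Gamma]\to V/\!/\Gamma$ near the origin \cite{Lu,AHR}.
\item[(b)] $Y$ is normal with rational singularities \cite{Bo}. If $K_Y$ is Cartier, the singularities are therefore canonical \cite[Corollary 5.24]{KM}.
\item[(c)] Suppose $Y$ has canonical singularities and is proper over an affine variety. If $\Delta$ is a $\bQ$-Cartier Weil divisor with $\Delta-K_Y$ relatively ample, then $H^{>0}(Y,\cO_Y(\Delta))=0$ \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM}.
\end{enumerate}
\end{fact}

\section{The index formula}

Put $h'=h-\frac12\Tr_\fg$. Contraction with $h'$ defines an isogeny $\chi':T\to T^\vee$ to the dual torus, with kernel $F$. Let $\tilde\chi$ be a $W$-equivariant formal deformation of $\chi'$. Its \emph{Bethe roots} are the formal solutions $f$ of $\tilde\chi(f)=e^{2\pi i\rho}$ whose constant term is a regular element of $T$. The differential of $\tilde\chi$ at $f$ is a map $\ft\to\ft^\vee$, which $h'$ converts into an endomorphism $H^\dagger(f)$ of $\ft$. Set
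\[
\theta(f)=\frac{\prod_{\alpha}(1-e^\alpha(f))}{|F|\,\det H^\dagger(f)},
\]
where $\alpha$ runs over all roots.

\begin{fact}[{\cite[\S1 and Theorem 2.15]{TW}}]\label{fact:TW}
Let $V_1,\dots,V_n$ and $U$ be representations of $G$. The derived direct image of $\cL\otimes(E(V_1)\boxtimes\dots\boxtimes E(V_n))$ from $\Sigma^n\times\cM_G$ to $\Sigma^n$ is bounded and coherent. Moreover
\[
\chi\Big(\cM_G,\ \cL\otimes\exp\Big[\sum_i s_iE_\Sigma^\ast V_i\Big]\otimes E_x^\ast U\Big)=\sum_f\theta(f)^{1-g}\Tr_U(f),
\]
where $f$ runs over the $W$-orbits of Bethe roots of $\tilde\chi=\chi'\cdot\exp(\sum_i s_i\,d\Tr_{V_i})$. In this formula $\Tr$ denotes the character.
\end{fact}

The deformation that we need is
\[
\chi'_t=\chi'\cdot\prod_{\alpha>0}\left[\frac{1-te^\alpha}{1-te^{-\alpha}}\right]^\alpha .
\]
Write $F^{reg}_{h,t}$ for its set of Bethe roots and $\theta_t$ for its function $\theta$, and put
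\[
I_L(t)=\sum_{f\in F^{reg}_{h,t}/W}\Big(\prod_\alpha(1-te^\alpha(f))\Big)^{-\chi(L)}\theta_t(f)^{1-g}\,e^{-\mu}(f).
\]

\begin{prop}\label{prop:index}
Each $R\Gamma(\cM,\cF\otimes\Sym^r\cP_L)$ has finite-dimensional total cohomology, and
\[
\sum_{r\ge0}t^r\,\chi(\cM,\cF\otimes\Sym^r\cP_L)=(1-t)^{-\chi(L)\rank\fg'}\,I_L(t).
\]
\end{prop}

\begin{proof}
The connected center of $G$ acts trivially on $\cP_L$. By \eqref{eq:weight} it acts nontrivially on $\cF$ over every component of $\cM_G$ other than $\cM$. So we may replace $\cM$ by $\cM_G$. Serre duality gives $\cP_L\simeq R\pi_\ast(E(\fg')\otimes K\otimes L^{-1})[1]$. Since $\Sym^r\cP_L$ is a summand of $\cP_L^{\otimes r}$, finiteness follows from Fact \ref{fact:TW}.

By Riemann--Roch along $\Sigma$, the Adams operations of $\cP_L$ are $\psi^n\cP_L=\chi(L)E_x^\ast\psi^n\fg'-\frac1nE_\Sigma^\ast\psi^n\fg'$. Hence\footnote{Only the resulting equality of Euler characteristics is needed. That equality is the holomorphic Lefschetz formula for the symmetric group acting on $\Sigma^r$, applied to the coherent direct image of Fact \ref{fact:TW}: each $n$-cycle contributes the stated expression for $\psi^n\cP_L$.}
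\[
\sum_r t^r\Sym^r\cP_L=\exp\Big[\sum_{n>0}\frac{t^n}{n}\psi^n\cP_L\Big]
=\exp\Big[-\sum_{n>0}\frac{t^n}{n^2}E_\Sigma^\ast\psi^n\fg'\Big]\otimes E_x^\ast\Big(\sum_r t^r\Sym^r\fg'\Big)^{\chi(L)} .
\]
Apply Fact \ref{fact:TW} modulo each power of $t$. The differential of $-\sum_n t^n\Tr_{\psi^n\fg'}/n^2$ is $\sum_\alpha\alpha\log(1-te^\alpha)$, so the deformation is $\chi'_t$. The character of $\sum_r t^r\Sym^r\fg'$ is $(1-t)^{-\rank\fg'}\prod_\alpha(1-te^\alpha)^{-1}$, and the twist in $\cF$ contributes $e^{-\mu}$.
\end{proof}

\section{The equivariant Verlinde formula}

\subsection{Removing the unstable strata}

Call a point of $\cS_{L,\xi}$ \emph{split} if both the bundle and the field are induced from $G_\xi$. Choose $m>0$ with $\lambda=m\xi\in N$. Then $\lambda$ acts on the fiber of any vector bundle at a split point. Its weights, divided by $m$, are the \emph{$\xi$-weights} of that fiber.

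\begin{lem}\label{lem:contract}
If a vector bundle $\cW$ on $\cS=\cS_{L,\xi}$ has only negative $\xi$-weights at all split points, then $R\Gamma(\cS,\cW)=0$.
\end{lem}

\begin{proof}
The homomorphisms $p\mapsto\lambda(z)p\lambda(z)^{-1}$ from $P_\xi$ to itself extend to $z=0$, and induce the identity on the Levi quotient. Inducing Higgs bundles along this family gives a map $\kappa:[\bA^1/\bG_m]\times\cS\to\cS$, where $\bG_m$ acts through $\lambda$. At $z=1$ it is the identity, so $\kappa^\ast$ is injective on cohomology. At $z=0$ it takes values in split points.

Over an affine chart $\Spec R\to\cS$, the bundle $\kappa^\ast\cW$ is a finitely generated graded $R[z]$-module in which $z$ has weight $-1$. Its reduction modulo $z$ has negative weights. By the graded Nakayama lemma so does the whole module, and it has no invariants. The derived direct image of $\kappa^\ast\cW$ under the projection to $\cS$ is therefore zero.
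\end{proof}

\begin{prop}\label{prop:quantization}
Restriction identifies $H^i(\cM,\cF\otimes\cA_L^r)$ with the weight $r$ part of $H^i(\cH_L^{\sst},\cF)$, for all integers $i$ and $r$.
\end{prop}

\begin{proof}
We claim that $R\Gamma(\cU_n,\cF)\to R\Gamma(\cU_{n-1},\cF)$ is a quasi-isomorphism for each $n\geq1$. This suffices. Indeed $R\Gamma(\cM,\cF\otimes\cA^r_L)$ is the cohomology of a twist of $\cF$ on $[\cH_L/\bG_m]$, so it is the derived limit of the weight $r$ parts of the $R\Gamma(\cU_n,\cF)$.

We must show that the local cohomology of $\cF$ along $\cS_{L,\xi}$ vanishes for $\xi=\xi_n$. Choose a reduced effective divisor $D$ such that $L'=L(D)$ satisfies
\[
\deg L'>2g-2+\max_\alpha\alpha(\xi).
\]
By \eqref{eq:slopes}, at every point of $\cS'=\cS_{L',\xi}$ the group $\bH^2(C(E(V)))$ vanishes for $V=\fg'$, $\fg'_{\ge0}$ and $\fg/\fg_{\ge0}$. For the last of these $\bH^0$ vanishes too. So $\cS'$ is a smooth closed substack of a smooth finite type open substack $\cU'\subset\cH_{L'}$, with normal bundle
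\[
\cN=R^1\pi_\ast\,C(E(\fg/\fg_{\ge0})).
\]

We have $\cS_{L,\xi}=\cH_L\cap\cS'$. By excision and the resolution \eqref{eq:koszul}, it is enough to show that $R\Gamma_{\cS'}(\cU',\cF\otimes\bigwedge^j\cR_D^\vee)=0$ for each $j$. A vector bundle on $\cU'$ has a single local cohomology sheaf along $\cS'$, and that sheaf is exhausted by the filtration by order of pole. In our case the graded pieces are the vector bundles
\begin{equation}\label{eq:pieces}
\cF\otimes{\textstyle\bigwedge^j}\,\cR_D^\vee\otimes\det\cN\otimes\Sym^k\cN,\qquad k\ge0,
\end{equation}
on $\cS'$. Cohomology on $\cU'$ commutes with filtered colimits, so we need only check that Lemma \ref{lem:contract} applies to these bundles.

At a split point, $\cN=\bigoplus_{a<0}\bH^1(C(E(\fg_a)))$. The summand indexed by $a$ has $\xi$-weight $a$ and dimension $\deg L'\cdot\dim\fg_a$. Thus $\Sym^k\cN$ has $\xi$-weights at most $0$, and $\det\cN$ has $\xi$-weight $-2\rho(\xi)\deg L'$. The $\xi$-weights of $\bigwedge^j\cR_D^\vee$ are at most $2\rho(\xi)\deg D$. Finally $\xi-\gamma$ is nonzero and orthogonal to $\gamma$. So by \eqref{eq:weight} every $\xi$-weight of \eqref{eq:pieces} is at most
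\[
h(\xi-\gamma,\xi-\gamma)-2\rho(\xi)\deg L<0. \qedhere
\]
\end{proof}

\subsection{The main theorem}

\begin{thm}[Equivariant Verlinde formula]\label{thm:main}
Let $G$ be a connected reductive group with $\pi_1(G)$ free. Suppose that $\deg L>\max(0,2g-2)$, or that $L=K$ and $g>1$. Let $\cL$ have positive level $h$, and let $\gamma\in\pi_1(G)$ be such that $\mu=h(\gamma,-)$ is integral. Then $\cH^{\sst}_{G,L,\gamma}$ is classical, $H^i(\cH^{\sst}_{G,L,\gamma},\cL(\mu))=0$ for $i\ne0$, and
\[
\dim_{\bC^\ast}H^0(\cH^{\sst}_{G,L,\gamma},\cL(\mu))=(1-t)^{\#_L}\sum_{f\in F^{reg}_{h,t}/W}\Big(\prod_\alpha(1-te^\alpha(f))\Big)^{-\chi(L)}\theta_t(f)^{1-g}\,e^{-\mu}(f),
\]
where $\#_L=-\chi(L)\rank\fg-h^1(L)\dim\fz$.
\end{thm}

It remains to prove the vanishing. We do so first for large $L$.

\subsubsection{The case of large degree}

Let $L$ be large. By \eqref{eq:slopes} the stack $\cY=\cH_L^{\sst}$ is smooth. Let $q:\cY\to Y$ be its good moduli space. The first lemma is the usual check that a positive level gives a polarization.

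\begin{lem}\label{lem:ample}
A positive power of $\cF$ is the pullback of a line bundle on $Y$ which is ample over the Hitchin base.
\end{lem}

\begin{proof}
Write $h=-\sum_ia_i\Tr_{\mathfrak s_i}-\sum_jb_j\nu_j^2$ with $a_i,b_j\in\bQ_{>0}$. Here the $\mathfrak s_i$ are the simple ideals of $\fg$, and the characters $\nu_j$ of $G$ form a basis of $\fz^\vee$. Then
\[
c_1(\cF)=\sum_ia_i\,c_1(D_\Sigma\mathfrak s_i)+\sum_jb_j\,c_1\big(D_\Sigma\bC_{\nu_j}\otimes(E_x^\ast\bC_{\nu_j})^{\nu_j(\gamma)}\big).
\]
The homomorphism $G\to\prod_iSL(\mathfrak s_i)\times\prod_j\bG_m$ has finite kernel, and $\cY$ is the preimage of the semistable locus for the target group. By Fact \ref{fact:moduli}(c) the map of semistable stacks has exact direct image, so the map of good moduli spaces is affine by Serre's criterion. Each term above comes from an ample class on one factor of the target. For the first sum this is Fact \ref{fact:moduli}(b), and for the second the class is the theta class of $\Pic^{\nu_j(\gamma)}(\Sigma)$. Hence $c_1(\cF)=q^\ast\eta$ for an ample rational class $\eta$ on $Y$.

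In particular the stabilizer of each closed point acts on $\cF$ by a character of finite order. A line bundle descends near a closed point whose stabilizer acts trivially on it \cite[\S10]{Al}. As $Y$ is quasi-compact, $\cF^m\simeq q^\ast A$ for some $m>0$ and some line bundle $A$. By Fact \ref{fact:general}(a) the stalks of $R^iq_\ast\bQ$ are the groups $H^i(B\Gamma;\bQ)$, so $q_\ast\bQ=\bQ$ and $R^1q_\ast\bQ=0$. Thus $q^\ast$ is injective on $H^2(Y;\bQ)$, and $c_1(A)=m\eta$. Relative ampleness is a numerical condition, so $A$ is relatively ample.
\end{proof}

\begin{prop}\label{prop:smooth}
If $L$ is large, then $H^{>0}(\cH_L^{\sst},\cF)=0$.
\end{prop}

\begin{proof}
We work over one connected component of $Y$ at a time. The plan is to show that $q$ is a gerbe away from codimension two, and then to apply Fact \ref{fact:general}(c).

Suppose a point of $\cY$ is induced from a $P$-Higgs bundle with $P\ne G$ and $\deg E(\fp)=0$. Then $E(\fp')$ is a Higgs subbundle of degree zero in the semistable Higgs bundle $E(\fg)$, so it is semistable. By \eqref{eq:slopes} and \eqref{eq:dim}, such $P$-Higgs bundles form a stack of dimension $\dim\cY-\deg L\cdot\dim(\fg/\fp)$. This stack is representable over $\cY$. Hence the strictly semistable locus has codimension at least $\deg L\ge2$.

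On the stable locus $R^0\pi_\ast C(E(\fg'))$ and $R^2\pi_\ast C(E(\fg'))$ vanish. The tangent spaces there form a vector bundle, the sum of $R^1\pi_\ast C(E(\fg'))$ and a trivial bundle. If $L=\cO(\sum_k y_k)$, its determinant is
\begin{equation}\label{eq:CY}
\det R\pi_\ast(E(\fg')\otimes L)\otimes\big(\det R\pi_\ast E(\fg')\big)^{-1}\simeq\bigotimes_k\det E(\fg')_{y_k}\simeq\cO .
\end{equation}
So the stabilizer of a stable point acts on the tangent space $V$ through a finite subgroup of $SL(V)$. Such a subgroup acts freely outside codimension two.

Let $\cY^\circ$ be the locus of stable points whose stabilizer acts trivially on $V$. By Fact \ref{fact:general}(a) and the last two paragraphs, $\cY^\circ$ is the preimage of a smooth open subset $j:Y^\circ\hookrightarrow Y$, it is a gerbe over $Y^\circ$, and $\cY\setminus\cY^\circ$ has codimension at least two. The complement of $Y^\circ$ also has codimension at least two. Indeed a prime divisor in the normal variety $Y$ is generically Cartier and $q$ is surjective, so its preimage contains a divisor.

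By \eqref{eq:CY} the canonical bundle of $Y^\circ$ is trivial. Thus $K_Y\sim0$, and $Y$ has canonical singularities by Fact \ref{fact:general}(b). Since $\cY$ is smooth, sections of $\cF$ extend across $\cY\setminus\cY^\circ$, which means that $q_\ast\cF=j_\ast j^\ast q_\ast\cF$. If the stabilizers on $\cY^\circ$ act nontrivially on $\cF$, this sheaf is zero. Otherwise $\cF$ descends to a line bundle on $Y^\circ$, and $q_\ast\cF=\cO_Y(\Delta)$ for a Weil divisor $\Delta$. By Lemma \ref{lem:ample}, a positive multiple of $\Delta$ is Cartier and ample over the Hitchin base, so Fact \ref{fact:general}(c) applies. In either case $H^i(\cY,\cF)=H^i(Y,q_\ast\cF)=0$ for $i>0$.
\end{proof}

\subsubsection{Adding poles}

Now let $L$ be any line bundle satisfying \eqref{eq:L}.

\begin{prop}\label{prop:poles}
Let $D_0,\dots,D_r$ be pairwise disjoint reduced effective divisors, and put $D_I=\sum_{i\in I}D_i$ for $I\subseteq\{0,\dots,r\}$. The restriction maps, taken with the usual signs, form an exact sequence of sheaves on $\cM$:
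\begin{equation}\label{eq:poles}
0\to\bigoplus_{|I|=r+1}\cA^r_{L(D_I)}\to\cdots\to\bigoplus_{|I|=2}\cA^r_{L(D_I)}\to\bigoplus_{|I|=1}\cA^r_{L(D_I)}\to\cA^r_L\to0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\cA=\cA_{L(D_0+\dots+D_r)}$, and let $\cK_i=\cA\otimes\bigwedge^\bullet\cR_{D_i}^\vee$ be the Koszul complex of the polar part along $D_i$. Its degree zero term $\cA$ is a subcomplex. Form the tensor product over $\cA$
\[
\cC=\bigotimes_{i=0}^r\Cone(\cA\to\cK_i).
\]
This is the total complex of a cube whose vertex $I$ is $\bigotimes_{i\notin I}\cK_i$. By \eqref{eq:koszul} that vertex resolves $\cA_{L(D_I)}$. So the weight $r$ part of $\cC$ is quasi-isomorphic to \eqref{eq:poles}.

On the other hand, $\Cone(\cA\to\cK_i)\to\cK_i/\cA$ is a quasi-isomorphism of bounded complexes of locally free graded $\cA$-modules. Hence $\cC\simeq\bigotimes_{i=0}^r(\cK_i/\cA)$. Each of the $r+1$ factors $\cK_i/\cA=\cA\otimes\bigwedge^{\ge1}\cR^\vee_{D_i}$ lives in weights at least $1$, so the product is zero in weight $r$.
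\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:classical}, $\cH^{\sst}_{G,L,\gamma}$ is the classical stack $\cH_L^{\sst}\times(H^0(L)\otimes\fz)$.

Fix $r\ge0$ and choose $D_0,\dots,D_r$ as in Proposition \ref{prop:poles}, each of degree $3g+2$. For nonempty $I$ the line bundle $L(D_I)$ is large. Propositions \ref{prop:smooth} and \ref{prop:quantization} then give $H^{>0}(\cM,\cF\otimes\cA^r_{L(D_I)})=0$. So \eqref{eq:poles}, tensored with $\cF$, is a finite left resolution of $\cF\otimes\cA_L^r$ by sheaves without higher cohomology. Splitting it into short exact sequences, we obtain
\[
H^{>0}(\cM,\cF\otimes\cA_L^r)=0 .
\]

Proposition \ref{prop:quantization}, applied to $L$ itself, now shows that $H^{>0}(\cH_L^{\sst},\cF)=0$. With Lemma \ref{lem:classical} and Proposition \ref{prop:index} it also gives
\[
\dim_{\bC^\ast}H^0(\cH_L^{\sst},\cF)=\sum_{r\ge0}t^r\chi(\cM,\cF\otimes\Sym^r\cP_L)=(1-t)^{-\chi(L)\rank\fg'}I_L(t).
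\]
The factor $H^0(L)\otimes\fz$ adds no higher cohomology, and multiplies this series by $(1-t)^{-h^0(L)\dim\fz}$. Since $-\chi(L)\rank\fg'-h^0(L)\dim\fz=\#_L$, the theorem follows. \qed

\end{document}
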